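\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Optimal score estimation via local weighted averages:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wibisono, Wu and Yang showed that the Lipschitz score of a subgaussian density on $\R^d$ can be estimated from $n$ observations at the optimal rate $\tilde\Theta(n^{-\frac{2}{d+4}})$, using a regularized Gaussian kernel estimator. Their proof rests on a regret--Hellinger inequality from empirical Bayes theory. We give a short, self-contained proof that treats the estimator at each point as a weighted average. It needs one integration by parts, one second moment, and the probability that a small cube contains no observation. For $d\ge2$ we obtain their upper bound exactly as stated, including the power of $\log n$ and the universal constant. For $d=1$ we show that the stated bound is too small by a factor of exactly $\sqrt{\log n}$, and that it becomes true when the regularization parameter is raised. We also give a short proof of the lower bound, and show that a variable bandwidth removes all logarithms from the minimax rate.
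\end{abstract}

\tableofcontents

\section{Introduction}

Langevin algorithms and diffusion models draw samples from a density $\rho$ by evaluating gradients of log-densities. When $\rho$ is known only through data, these gradients must be estimated. The basic statistical question is how accurately the \textbf{score function} $s=\nabla\log\rho$ can be learned from i.i.d.\ observations $X_1,\dots,X_n\sim\rho$.

Wibisono, Wu and Yang~\cite{WWY24} answered this question for the class $\cP_{\alpha,L}$ of $\alpha$-subgaussian densities on $\R^d$ with $L$-Lipschitz score, where $\alpha^2L\ge1$. The loss and the minimax risk are
\[
\ell(\hat s,\rho)=\int_{\R^d}\|\hat s(x)-s(x)\|^2\rho(x)\,dx,
\qquad
\cR_n(\cP_{\alpha,L})=\inf_{\hat s}\sup_{\rho\in\cP_{\alpha,L}}\E\,\ell(\hat s,\rho).
\]
Their estimator is
\begin{equation}\label{eq:est}
\hat s^\eps_h=\frac{\nabla\hat\rho_h}{\max(\hat\rho_h,\eps)},
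\qquad
\hat\rho_h=\frac1n\sum_{i=1}^n\N(X_i,hI_d).
\end{equation}
Their main theorem \cite[Theorem 1]{WWY24} takes $\eps=n^{-2}$ and a specific bandwidth $h$, and asserts that for large $n$ the risk is at most a universal constant times
\begin{equation}\label{eq:rn}
r_n:=d\,\alpha^2L^2(\log n)^{\frac d{d+4}}\,n^{-\frac2{d+4}}.
\end{equation}
They also prove a minimax lower bound of order $n^{-\frac{2}{d+4}}$. The contributions of the present paper are as follows.
\begin{enumerate}
\item We prove the upper bound from first principles, for the same estimator and the same parameters (Theorem~\ref{thm:upper}). The whole proof is in Section~\ref{sec:upper} and invokes no outside theorem. It gives the bound $Cr_n$ for every $d\ge2$. This is more than the original argument gives: in its last step the variance term carries a factor $(\log\frac nh)^3$ that the chosen $h$ does not absorb.

\item For $d=1$ the bound $Cr_n$ cannot be proved, because it is false. Our argument gives $Cr_n\sqrt{\log n}$, and a fixed density attains this order along a subsequence (Proposition~\ref{prop:d1}). With a larger $\eps$ the same argument gives $Cr_n$. The rate $\tilde\Theta(n^{-\frac2{d+4}})$ is unaffected.

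\item We reprove the lower bound by two-point comparisons (Theorem~\ref{thm:lower}). A few more lines show that the minimax risk is $O(n^{-\frac{2}{d+4}})$ with no logarithm (Corollary~\ref{cor:sharp}).
\end{enumerate}

\subsection{Main idea}

Fix a point $x$ and put $Z_i=(X_i-x)/\sqrt h$. Apart from the regularization, $\sqrt h\,\hat s_h^\eps(x)$ is the average of the $Z_i$ with weights $w_i=e^{-\|Z_i\|^2/2}$. Because the score is Lipschitz, $\rho$ is almost constant on the scale $\sqrt h$. The only relevant parameter is therefore the local sample size $\lambda=nh^{d/2}\rho(x)$.

If the total weight is at least half its mean, we replace the random denominator by a constant and compute a second moment. This gives a squared error of order $h+\frac1{h\lambda}$. The opposite event has probability $O(e^{-\lambda/8})$. On that event we use only that a Gaussian-weighted average cannot be much longer than its shortest vector, and this contributes $\frac1{h\lambda}$ again. Altogether,
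\[
\E\|\hat s_h^\eps(x)-s(x)\|^2\lesssim h+\frac{1}{nh^{d/2+1}\rho(x)}.
\]
The factor $\rho(x)$ in the loss cancels the one in the denominator. Integrating over a ball of radius $O(\sqrt{\log n})$ finishes the proof.

The case $d=1$ is special for a simple reason. When $\lambda$ is small, the shortest $Z_i$ has squared length about $\lambda^{-2/d}$, and this is $O(1/\lambda)$ only if $d\ge2$.

\subsection{Related work}

\paragraph{Empirical Bayes.}
The proof in~\cite{WWY24} starts from the inequality of Jiang and Zhang~\cite{JZ09}, in the multivariate form of~\cite{SG20}, which bounds the distance between regularized scores of Gaussian mixtures by their Hellinger distance. Eight lemmas then supply a Hellinger rate for $\hat\rho_h$, a change of measure, smoothness of the convolved score, and the errors of regularizing and smoothing. Chen and Wu~\cite{CW26} recently found simpler and sharper regret--Hellinger inequalities on the line by polynomial approximation. Liu~\cite{Liu26} determined sharp rates for the score of a Gaussian mixture by local polynomial fits. Our proof never compares two mixtures, so it needs none of these tools.

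We do keep two ideas from~\cite{WWY24}: truncating at radius $O(\sqrt{\log n})$, and writing the smoothed score as a local average of the true score, as in~\eqref{eq:ibp}. Inequality~\eqref{eq:det} is a local variant of the logarithmic bound on mixture scores in~\cite{JZ09}.

\paragraph{Kernel score estimation.}
Reading $\nabla\log\hat\rho_h$ as a weighted average is the mean shift of Fukunaga and Hostetler~\cite{FH75}. Separating points with large and small local sample size is also not new, and the following works are the closest to ours in method. Gupta, Lee and Price~\cite{GLP23} give a pointwise bound in one dimension when the local sample size is large. Zhang, Yin, Liang and Liu~\cite{ZYLL24} and Cai and Li~\cite{CL25} estimate the score of the smoothed density, up to logarithmic factors, by analyzing numerator and denominator directly; see also~\cite{WC26}. Their estimators are set to zero where the density estimate falls below roughly $1/(nh^{d/2})$, and Theorem~\ref{thm:upper}(c) borrows this level.

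The estimator~\eqref{eq:est} with $\eps=n^{-2}$ stays active far below that level. What we add is a short treatment of this regime through the nearest observation, which loses no logarithm. Sharp score rates for densities bounded away from zero on a compact domain appear in~\cite{DKXZ24,BPT26}. Bandwidths that vary with the evaluation point, as in Corollary~\ref{cor:sharp}, are classical~\cite{TS92}.

\subsection{Notations and definitions}

We write $X$ for a fresh draw from $\rho$ and $\mu=\E X$. The density $\rho$ is \textbf{$\alpha$-subgaussian} if $\E e^{\theta^\top(X-\mu)}\le e^{\alpha^2\|\theta\|^2/2}$ for all $\theta\in\R^d$. Averaging this inequality over $\theta\sim\N(0,I_d/(2\alpha^2))$ gives
\begin{equation}\label{eq:subg}
\E e^{\|X-\mu\|^2/(4\alpha^2)}\le2^{d/2}.
\end{equation}
A Lipschitz score grows at most linearly, so $\nabla\rho=s\rho$ is integrable. This justifies the integrations by parts below.

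The letter $C$ denotes a universal constant, and $K$ denotes a positive quantity bounded by $C^d$. Both may change from line to line. The symbols $O(\cdot)$ and $o(\cdot)$, and the phrase ``$n$ large'', may depend on $d,\alpha,L$ and on nothing else, except in Appendix~\ref{app:d1}, where $\rho$ is fixed. Theorem numbers in~\cite{WWY24} refer to the arXiv version.

\section{Main results}

\subsection{Score estimator as a weighted average}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $d\ge1$, let $r_n$ be given by~\eqref{eq:rn}, and set
\begin{equation}\label{eq:h}
h=\left(\frac{d^3(\alpha^2\log n)^{d/2}}{L^2n}\right)^{\frac2{d+4}}.
\end{equation}
There is a universal constant $C$ such that, for $n$ large and all $\rho\in\cP_{\alpha,L}$:
\begin{enumerate}
\item[(a)] if $d\ge2$ and $\eps=n^{-2}$, then $\E\,\ell(\hat s_h^\eps,\rho)\le Cr_n$;
\item[(b)] if $d=1$ and $\eps=n^{-2}$, then $\E\,\ell(\hat s_h^\eps,\rho)\le Cr_n\sqrt{\log n}$;
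\item[(c)] if $d=1$ and $\eps=1/(n\sqrt{2\pi h})$, then $\E\,\ell(\hat s_h^\eps,\rho)\le Cr_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\hat s=\hat s_h^\eps$ and $\delta=n(2\pi h)^{d/2}\eps$. Until the last step we assume only that
\begin{equation}\label{eq:range}
0<h\le(\log n)^{-4},\qquad n^{-2}\le\delta\le1,
\end{equation}
which holds in all three cases for $n$ large. For a point $x\in\R^d$ put
\[
Z_i=\frac{X_i-x}{\sqrt h},\qquad w_i=e^{-\|Z_i\|^2/2},\qquad W=\sum_iw_i,\qquad D=\max(W,\delta).
\]
Then~\eqref{eq:est} reads $\sqrt h\,\hat s(x)=\sum_iw_iZ_i/D$. We also set
\[
m=\E W,\qquad \lambda=nh^{d/2}\rho(x),\qquad A=\sum_i\|Z_i\|^2e^{-\|Z_i\|^2/4}.
\]
Let $B$ be the ball of radius $\alpha\sqrt{8\log n}$ about $\mu$. We split the risk into three terms: $x\in B$ on the event $G=\{W\ge\max(1,m/2)\}$, $x\in B$ on $G^c$, and $x\notin B$.

\paragraph{Local flatness.}
Since $\E s(X)=\int\nabla\rho=0$, we have
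\begin{equation}\label{eq:growth}
\|s(x)\|\le L\,\E\|x-X\|=O(1+\|x-\mu\|).
\end{equation}
Let $x\in B$. Then $\sqrt h\|s(x)\|=O((\log n)^{-3/2})$, which is at most $1$ for $n$ large. The density of $Z_1$ is $q(z)=h^{d/2}\rho(x+\sqrt hz)$, so Taylor's formula for $\log\rho$ gives
\begin{equation}\label{eq:flat}
\left|\log\frac{nq(z)}\lambda\right|\le\sqrt h\|s(x)\|\|z\|+\frac{Lh}2\|z\|^2= o\!\left(\frac1{\log n}\right)(1+\|z\|^2).
\end{equation}
By dominated convergence, $n\E f(Z_1)=(1+o(1))\lambda\int f$ for any fixed $f\ge0$ with $f(z)\le Ce^{-\|z\|^2/8}$. Evaluating four Gaussian integrals, we get for $n$ large
\begin{equation}\label{eq:moments}
m\ge\lambda,\qquad n\E[w_1\|Z_1\|]\le2\sqrt d\,m,\qquad n\E[w_1^2(1+\|Z_1\|)^2]\le K\lambda,\qquad \E A\le K\lambda.
\end{equation}

\paragraph{First term: large total weight.}
On $G$ we have $D=W$, so $\sqrt h(\hat s(x)-s(x))=V/W$ with $V=\sum_iw_i(Z_i-\sqrt h\,s(x))$. The gradient of $w_1$ with respect to $X_1$ is $-w_1Z_1/\sqrt h$. Integration by parts therefore gives
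\begin{equation}\label{eq:ibp}
\E[w_1Z_1]=\sqrt h\,\E[w_1s(X_1)].
\end{equation}
Since $\|s(X_1)-s(x)\|\le L\sqrt h\|Z_1\|$, it follows from~\eqref{eq:moments} that $\|\E V\|\le2Lh\sqrt d\,m$. By independence and~\eqref{eq:moments}, $\E\|V-\E V\|^2\le K\lambda$. Hence
\begin{equation}\label{eq:first}
h\,\E\big[\|\hat s(x)-s(x)\|^2\one_G\big]\le\frac{4\,\E\|V\|^2}{m^2}\le16dL^2h^2+\frac K\lambda.
\end{equation}

\paragraph{Second term: small total weight.}
Let $\tau=\max(0,\log\frac1D)$. The numbers $w_i/D$ sum to at most $1$, and $w_i/D\le e^{-\|Z_i\|^2/4}$ whenever $\|Z_i\|^2>4\tau$. By Cauchy--Schwarz,
\begin{equation}\label{eq:det}
h\|\hat s(x)\|^2\le\sum_i\frac{w_i}D\|Z_i\|^2\le4\tau+A.
\end{equation}
Thus $h\|\hat s(x)-s(x)\|^2\le8(1+A+\tau)$ for $x\in B$. We bound $1+A$ and $\tau$ on $G^c$ in turn.

For $w\in[0,1]$, convexity gives $e^{-w}\le1-\frac58w$. Hence $\E e^{-W}\le e^{-5m/8}$. Also $\E[Ae^{-W}]\le e\,\E A\,\E e^{-W}$, because deleting $w_i$ from $W$ makes it independent of $Z_i$ and changes it by at most $1$. Since $\one_{G^c}\le e^{1+m/2-W}$,
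\begin{equation}\label{eq:A}
\E[(1+A)\one_{G^c}]\le K(1+\lambda)e^{-\lambda/8}\le\frac K\lambda.
\end{equation}

Next, $\tau\le T:=1+\log\frac1\delta=O(\log n)$, and $\tau\le\frac12\min_i\|Z_i\|^2$ because $D\ge\max_iw_i$. So if $\tau>dt$, the cube $[-\sqrt t,\sqrt t]^d$ contains no $Z_i$. For $t\le T$, \eqref{eq:flat} gives $nq\ge\lambda/2$ on this cube, so it has probability at least $\lambda t^{d/2}/n$. Therefore $\P(\tau>dt)\le e^{-\lambda t^{d/2}}$, and
\begin{equation}\label{eq:tau}
\E[\tau\one_{G^c}]\le d\,\P(G^c)+d\int_1^Te^{-\lambda t^{d/2}}dt\le\frac{K\Lambda}\lambda,
\qquad
\Lambda:=\begin{cases}1,&d\ge2,\\ \sqrt T,&d=1.\end{cases}
\end{equation}
Here $\P(G^c)\le K/\lambda$ by~\eqref{eq:A}, and the integrand is at most $e^{-\lambda t}$ if $d\ge2$ and at most $1/(\lambda\sqrt t)$ if $d=1$. Together, \eqref{eq:first}, \eqref{eq:A} and~\eqref{eq:tau} yield the pointwise bound
\begin{equation}\label{eq:pointwise}
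\E\|\hat s(x)-s(x)\|^2\le16dL^2h+\frac{K\Lambda}{nh^{d/2+1}\rho(x)},\qquad x\in B.
\end{equation}

\paragraph{Third term: the tails.}
Inequality~\eqref{eq:det} holds for every $x$. As $\tau\le2\log n$ and $A\le2n$, it gives $\|\hat s\|^2\le3n/h$ for $n$ large. By~\eqref{eq:subg} and~\eqref{eq:growth}, $\P(X\notin B)=O(n^{-2})$ and $\E\|s(X)\|^4=O(1)$. Hence
\begin{equation}\label{eq:tail}
\int_{B^c}\|\hat s-s\|^2\rho\le\frac{6n}h\,\P(X\notin B)+2\sqrt{\E\|s(X)\|^4\,\P(X\notin B)}=O\!\left(\frac1{nh}\right).
\end{equation}

\paragraph{Combining the bounds.}
Now let $h$ be given by~\eqref{eq:h}, so that $1/(nh)=o(h)$. Let $v_d=\pi^{d/2}/\Gamma(1+\frac d2)$ be the volume of the unit ball. Integrating~\eqref{eq:pointwise} against $\rho$ and adding~\eqref{eq:tail},
\[
\E\,\ell(\hat s,\rho)\le17dL^2h+\frac{K\Lambda\,v_d(8\alpha^2\log n)^{d/2}}{nh^{d/2+1}}
\le17dL^2h+Kv_d\Lambda L^2h\le C\Lambda\,dL^2h,
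\]
since $v_d$ decays faster than any exponential in $d$. Finally, $dL^2h=d^{\frac6{d+4}}(\alpha^2L)^{-\frac4{d+4}}r_n\le10\,r_n$. We have $\Lambda=1$ in cases (a) and (c), and $\Lambda\le2\sqrt{\log n}$ in case (b).
\end{proof}

\begin{remark}
The empty-cube estimate serves only to get the exact power of $\log n$. The trivial bound $\tau\le2\log n$, combined with~\eqref{eq:A}, already gives risk at most $Cr_n\log n=\tilde O(n^{-\frac2{d+4}})$ in every dimension.
\end{remark}

\begin{remark}
The H\"older extension \cite[Theorem 2]{WWY24} needs no separate proof. For exponent $\beta=1$ it is the statement treated above. For $\beta<1$, a globally $\beta$-H\"older score forces $\log\rho(x)\ge-c(1+\|x\|^{1+\beta})$ for some $c$. This contradicts~\eqref{eq:subg}, so no density satisfies the hypotheses.
\end{remark}

The next result shows that the extra factor in part (b) is necessary, even if the threshold for ``$n$ large'' may depend on $\rho$. It is proved in Appendix~\ref{app:d1} and is not used elsewhere.

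\begin{proposition}\label{prop:d1}
Let $d=1$ and $L=1$. There exist $\alpha\ge1$, $\rho\in\cP_{\alpha,1}$ and $c>0$ such that, with $h$ as in~\eqref{eq:h} and $\eps=n^{-2}$, we have $\E\,\ell(\hat s_h^\eps,\rho)\ge c\,r_n\sqrt{\log n}$ for infinitely many $n$.
\end{proposition}

\subsection{Minimax lower bound}

The following is \cite[Theorem 3]{WWY24}. Appendix~\ref{app:lower} proves it by Assouad's method~\cite[Chapter 2]{Tsy09}, which avoids the packing argument and Fano's inequality.

\begin{theorem}\label{thm:lower}
Given $d\ge1$ and $\alpha>0$, there are $L$ and $c>0$, depending only on $d$ and $\alpha$, such that $\cR_n(\cP_{\alpha,L})\ge c\,n^{-\frac2{d+4}}$ for all $n\ge1$.
\end{theorem}

The logarithm in $r_n$ comes only from the volume of $B$. Since~\eqref{eq:pointwise} is pointwise, we can remove it by letting the bandwidth grow with the distance from the data. We are not aware of an earlier proof of this fact.

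\begin{corollary}\label{cor:sharp}
For all $d,\alpha,L$ we have $\cR_n(\cP_{\alpha,L})=O(n^{-\frac2{d+4}})$, which matches Theorem~\ref{thm:lower}.
\end{corollary}

\begin{proof}
Take $n+1$ observations $X_0,\dots,X_n$ and let $h_0=n^{-\frac2{d+4}}$. Let $\tilde s(x)$ be the value at $x$ of~\eqref{eq:est}, computed from $X_1,\dots,X_n$ with bandwidth $h_0(1+\|x-X_0\|)^2$ and with $\eps$ chosen so that $\delta=1$. If $x,X_0\in B$, then~\eqref{eq:range} holds, and~\eqref{eq:pointwise} applies conditionally on $X_0$ with $\Lambda=1$. Such pairs contribute at most
\[
16dL^2h_0\,\E(1+\|X-X_0\|)^2+\frac K{nh_0^{d/2+1}}\int_{\R^d}\frac{dy}{(1+\|y\|)^{d+2}}=O(h_0)
\]
to the risk. The event that $X$ or $X_0$ lies outside $B$ has probability $O(n^{-2})$, and $\|\tilde s\|^2\le3n/h_0$ by~\eqref{eq:det}. As in~\eqref{eq:tail}, this event contributes $O(1/(nh_0))=O(h_0)$.
\end{proof}

\section{Discussion}

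A regret--Hellinger inequality must hold for every pair of Gaussian mixtures, and this is what makes it hard. In the present problem the two mixtures are a sample average and its expectation. Their gradients can then be compared by a variance computation, with no need to deduce closeness of gradients from closeness of densities. This shortcut is not available in empirical Bayes proper, where only noisy observations are seen and the prior must be fitted.

The proof uses positivity of the weights in~\eqref{eq:det}. Scores smoother than Lipschitz call for kernels with negative parts, and we do not treat them. As in~\cite{WWY24}, the dimension is fixed and the required sample size depends on it.

\appendix

\section{Proof of Lower Bound (Theorem~\ref{thm:lower})}\label{app:lower}

Both appendices use the following observation. Suppose $\rho$ is at most $M$ times the density of $\N(0,aI_d)$, and let $X'$ be an independent copy of $X$. By Jensen's inequality, symmetry and Bernoulli's inequality,
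\begin{equation}\label{eq:dom}
\E e^{\theta^\top(X-\mu)}\le1+\E\big[\cosh(\theta^\top(X-X'))-1\big]\le1+M^2(e^{a\|\theta\|^2}-1)\le e^{M^2a\|\theta\|^2}.
\end{equation}
So $\rho$ is $M\sqrt{2a}$-subgaussian.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By rescaling we may take $\alpha=\sqrt8$. Let $\varphi$ be the standard normal density. Fix a smooth $g\not\equiv0$ supported in $(0,1)^d$ with $|g|\le\frac12$. Let $b=1/\lceil n^{1/(d+4)}\rceil$, and tile $[0,1)^d$ by $b^{-d}$ cubes $Q_j=x_j+[0,b)^d$. For signs $\sigma_j\in\{\pm1\}$ define
\[
g_j(x)=b^2\left[g\Big(\frac{x-x_j}b\Big)-g\Big(\frac{-x-x_j}b\Big)\right],\qquad u=\sum_j\sigma_jg_j,\qquad\rho_\sigma=(1+u)\varphi.
\]
The $g_j$ are odd and have disjoint supports, so $\rho_\sigma$ is a density with $\varphi/2\le\rho_\sigma\le2\varphi$. It is $\sqrt8$-subgaussian by~\eqref{eq:dom}. The first two derivatives of $u$ are bounded uniformly in $b$ and $\sigma$. Hence the score $s_\sigma(x)=-x+\nabla u(x)/(1+u(x))$ is $L$-Lipschitz for some $L=L(d)$.

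Fix all signs except $\sigma_j$, and call the two resulting densities $\rho_\pm$. Since $\sqrt{1-g_j^2}\ge1-g_j^2$,
\[
\int\sqrt{\rho_+\rho_-}\ge1-\int g_j^2\varphi\ge1-\frac{b^{d+4}}2\ge1-\frac1{2n}.
\]
Cauchy--Schwarz gives $\int\min(p,p')\ge\frac12(\int\sqrt{pp'})^2$ for any two densities. Therefore
\[
\int\min(\rho_+^{\otimes n},\rho_-^{\otimes n})\ge\frac12\Big(1-\frac1{2n}\Big)^{2n}\ge\frac18.
\]
On $Q_j$ we have $s_+-s_-=2\nabla g_j/(1-g_j^2)$, so $\|y-s_+\|^2+\|y-s_-\|^2\ge2\|\nabla g_j\|^2$ for every $y\in\R^d$. Thus every estimator satisfies
\[
\E_+\int_{Q_j}\|\hat s-s_+\|^2+\E_-\int_{Q_j}\|\hat s-s_-\|^2\ge\frac14\int_{Q_j}\|\nabla g_j\|^2=\frac{b^{d+2}}4\int\|\nabla g\|^2.
\]
Average over the other signs, sum over the $b^{-d}$ cubes, and use $\rho_\sigma\ge\varphi/2$ on $[0,1)^d$. The risk averaged over $\sigma$ is then at least $c(d)\,b^2$ with $c(d)>0$, and $b\ge\frac12n^{-1/(d+4)}$.
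\end{proof}

\section{Proof of Sharpness in One Dimension (Proposition~\ref{prop:d1})}\label{app:d1}

We build a density with long flat stretches on which neighboring observations are about $\sqrt{h\log n}$ apart. There the estimator points to the nearest observation, while the true score is zero.

\begin{proof}[Proof of Proposition~\ref{prop:d1}]
Let $I_k=[4^k,2\cdot4^k]$ and $S=\bigcup_{k\in\mathbb Z}I_k$, and define
\[
\rho\propto e^{-U},\qquad U(x)=\int_0^{|x|}\dist(t,S)\,dt.
\]
The score $-\mathrm{sign}(x)\,\dist(|x|,S)$ is $1$-Lipschitz. Since $U(4x)=16U(x)$ and $U>0$ away from the origin, $U(x)\asymp x^2$. By~\eqref{eq:dom}, $\rho\in\cP_{\alpha,1}$ for some $\alpha\ge1$. On $I_k$ the score vanishes and $\rho$ equals a constant $p_k$, with $\log(1/p_k)\asymp16^k=|I_k|^2$ as $k\to\infty$.

Put $a_n=\sqrt{h\log n}$, so that $na_n$ is a constant times $n^{4/5}(\log n)^{3/5}$. Let $n=n_k$ be the least integer with $na_np_k\ge1$, and write $a=a_n$. As $k\to\infty$, we have $nap_k\to1$ and $|I_k|\asymp\sqrt{\log n}$.

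Take $x$ in the middle half of $I_k$. Consider the event that $[x-2a,x+2a]$ contains exactly one observation, and that this observation lies in $[x+a/2,x+a]$. Its probability is
\[
\tfrac12nap_k(1-4ap_k)^{n-1}\to\tfrac12e^{-4}.
\]
On this event, in the notation of Section~\ref{sec:upper}, that observation has $Z_i\ge\frac12\sqrt{\log n}$ and weight $w_i\ge n^{-1/2}\ge\delta$. All the others have $|Z_j|>2\sqrt{\log n}$, so $\sum_{j\ne i}w_j\le1/n$ and $\sum_{j\ne i}w_j|Z_j|\le2\sqrt{\log n}/n$. Hence $\sqrt h\,\hat s_h^\eps(x)\ge\frac13\sqrt{\log n}$ for large $k$. Integrating over $x$, and using $nh^{5/2}\asymp\sqrt{\log n}$ and $h\asymp r_n$,
\[
\E\,\ell(\hat s_h^\eps,\rho)\gtrsim|I_k|\,p_k\,\frac{\log n}h\asymp\frac{\log n}{nh^{3/2}}\asymp r_n\sqrt{\log n}.\qedhere
\]
\end{proof}

\end{document}
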